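\documentclass[prx,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bc}[1]{\mathsf{#1}}
\newcommand{\SB}{S_{\rm Bell}}
\newcommand{\ceff}{c_{\rm eff}}

\begin{document}

\title{Exact boundary exponents and a lattice stress tensor in critical hybrid circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the measurement-driven entanglement transition of the random Clifford circuit, the mutual information of two intervals decays with boundary exponents that have so far been obtained by fitting.
We determine two of them exactly, taking as input the conformal form of single-interval entropies and the usual operator expansion.
The exponent on a boundary of physical qubits is $2$. The exponent at the end of a free boundary is $1$, rather than the fitted $0.9$. Neither power law carries a logarithm.
The derivation rests on lattice sum rules and inequalities, which we prove for every system size and measurement rate.
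They identify the Holevo information of a single-qubit measurement with the boundary stress tensor and fix its normalization, for Haar as well as Clifford gates.
Assuming further that the leading correlation channel is unique, we express the amplitudes of both power laws through the entanglement coefficient and the universal part of the entropy of the measurement record.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Measuring one part of an entangled system teaches the observer something about the other parts.
The amount learned about a distant region is the average drop in that region's entropy, and it cannot exceed the mutual information present beforehand.
Correlations therefore limit how fast measurements can purify a system.
In this paper we use the relation in the opposite direction, and deduce the correlations from the rate of purification.

Our setting is the entanglement transition of hybrid circuits, in which random unitary gates compete with local measurements~\cite{SRN,LCF,GH}.
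Replica mappings~\cite{BCA,JYVL} suggest that the transition in $(1+1)$ dimensions is described by a conformal field theory (CFT).
Li, Chen, Ludwig and Fisher~\cite{LCLF} gave extensive numerical evidence for this in the random Clifford circuit.
In their description the entropy of one interval is a boundary 2- or 3-point function, fixed by symmetry up to one coefficient $h_{\bc{a|b}}$.
The mutual information of two intervals is a 4-point function, which symmetry only restricts to be a function of the cross ratio $\eta$.
Its decay at small $\eta$ was fitted to $\eta^{2.0}$ for intervals surrounded by physical qubits, and to $\eta^{0.9}$ for intervals at the two ends of a free boundary.
Multiplicative logarithms, which are common in theories with vanishing central charge~\cite{GL}, were left as an open possibility.

Later work has supplied a statistical mechanics model for Clifford circuits, solvable at infinite local dimension~\cite{LVFL};
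numerical values for the effective central charge and for further boundary dimensions~\cite{Zabalo,Kumar};
a numerical exponent close to $3$ for the mutual negativity~\cite{Sang};
and lower bounds on multiparty exponents, which for two parties say that the first exponent above is at least $1$~\cite{Lyu}.
Exact values are known in models that reduce to percolation~\cite{SRN,Sang}.
To our knowledge neither exponent has been derived for the qubit transition itself.
The value $2$ naturally suggests the stress tensor, but the difficulty is to exclude more relevant operators.
These do occur elsewhere: in a measurement-only stabilizer circuit the exponent is $1/3$~\cite{Sang}.

Here we show that the single-interval entropies determine both exponents.
The argument has two steps.
First, measuring a qubit on the boundary moves the boundary, or the endpoint of a free segment, by one lattice step.
The information gained is thus a derivative of a known entropy.
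Second, in a stabilizer state a measurement in random bases recovers at least a fixed fraction of the mutual information held by a given number of qubits.
A slowly decaying correlation would therefore purify the system faster than the known entropies allow.
Table~\ref{tab} lists the results.

Two earlier ideas are close to ours.
Fan, Vijay, Vishwanath and You~\cite{Fan} related the entropy lost in a measurement to a single-site mutual information, in a mean-field treatment of the volume-law phase.
In percolation, the half-plane two- and three-arm exponents are shown to be $1$ and $2$ by counting special points that occur $O(1)$ times on a segment or in a box (see Ref.~\cite{Werner}).
Our sum rules are entropic counterparts of that counting, for a model with no cluster representation.

We do not prove conformal invariance, which remains an input.
All numerical values quoted below come from the literature.

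The paper proceeds as follows.
Sec.~\ref{sec:model} defines the circuit, states the assumptions, and compares Holevo and mutual information.
Secs.~\ref{sec:bell} and~\ref{sec:free} derive the two exponents, and Sec.~\ref{sec:amp} the two amplitudes.
Sec.~\ref{sec:disc} discusses the scope of the results.
Appendices~\ref{app:stab} and~\ref{app:interval} prove two inequalities, and Appendix~\ref{app:fact} explains the extra assumption used for the amplitudes.

\begin{table*}[t]
\centering
\begin{tabular}{c|c|c|c|c}
\hline
Quantity & Earlier status & Result & Assumptions & Equation\\
\hline\hline
$\Delta_{\bc a}=h^{(1)}_{\bc{a|a}}$ & fit, $2.0$~\cite{LCF,LCLF} & $2$, no logarithm & A, B & \eqref{eq:Da}\\
$\Delta_{\bc f}$ & fit, $0.9$~\cite{LCLF} & $1$, no logarithm & A, B & \eqref{eq:Df}\\
$\overline I+\overline{\mathcal N}$, one qubit and reference & -- & $3\pi h_{\bc{a|b}}/(p_c v t^2)$ & A & \eqref{eq:single}\\
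$h_{\bc{f|a}}$ & numerical~\cite{Kumar} & $0\le h_{\bc{f|a}}\le h_{\bc{a|b}}/2$ & A, C & \eqref{eq:hfa}\\
amplitude of $\eta^{2}$ & -- & $2h_{\bc{a|b}}^2/\ceff$ & C, D & \eqref{eq:ampa}\\
amplitude of $\eta$ & -- & $h_{\bc{a|b}}^2/(2h_{\bc{f|a}})$ & A, C, D & \eqref{eq:ampf}\\
\hline
\end{tabular}
\caption{Results for the critical random Clifford circuit. The exponents and the assumptions are defined in Sec.~\ref{sec:model}.}
\label{tab}
\end{table*}

\section{The hybrid circuit model and the assumptions\label{sec:model}}

\subsection{The circuit with two sets of boundary conditions}

We take a ring of $L$ qubits, with $L$ even.
Each layer applies independent, uniformly random two-qubit Clifford gates in a brickwork pattern, and then measures each qubit with probability $p\in(0,1)$.
The gate ensemble is invariant under single-qubit Clifford gates, so we may take every measurement to be of $X$, $Y$ or $Z$ with probability $1/3$ each.
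Entropies use the natural logarithm.
They are computed in each trajectory and averaged over circuits and Born-distributed outcomes.
At the transition, Ref.~\cite{LCLF} finds $p_c\approx0.16$, an entanglement coefficient $h\equiv h_{\bc{a|b}}\approx0.53$, and a factor $v\approx0.61$ converting depth $t$ into Euclidean length $vt$.

Following that reference, $\bc a$ denotes a boundary of physical qubits and $\bc f$ a free boundary.
We use two setups.
\begin{enumerate}
\item[(a)] Each qubit starts in a Bell pair with a qubit of an idle reference $R$.
Both edges of the spacetime cylinder are of type $\bc a$.
The entropy of $R$ after $t$ layers is $\SB(t)$.
\item[(b)] In the pure steady state, we pick consecutive intervals $A$, $F$, $B$ of even lengths $k$, $j$, $b$, with endpoints on even bonds.
Every qubit of $F$ is measured in a random Pauli basis, which makes $F$ a segment of type $\bc f$ (Appendix~C of Ref.~\cite{LCLF}).
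The resulting entropy of $B$ is $S(j,b)$.
\end{enumerate}
Setup (b) is conformally equivalent to the $\bc{fffa}$ rectangle of Ref.~\cite{LCLF}, with $A$ and $B$ next to the upper corners.
Its cross ratio is
\begin{equation}
\eta=\frac{d(k)\,d(b)}{d(j+k)\,d(j+b)},\qquad d(n)=\frac L\pi\sin\frac{\pi n}{L}.
\end{equation}

We write $I\sim\eta^{\Delta_{\bc a}}$ for the mutual information of two intervals on a boundary entirely of type $\bc a$, and $I\sim\eta^{\Delta_{\bc f}}$ for $I(A:B)$ in setup (b), as $\eta\to0$.
In Ref.~\cite{LCLF} the fitted values of these exponents are reported as $h^{(1)}_{\bc{a|a}}$ and $h^{(1)}_{\bc{f|a}}-h_{\bc{f|a}}$.

\subsection{Statement of the assumptions}

The lattice identities and inequalities below hold for all $p$ and $L$.
To apply them at $p=p_c$ we use two parts of the description in Ref.~\cite{LCLF}.
\begin{enumerate}
\item[(A)] \emph{Single-interval entropies.}
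As $L\to\infty$ with $vt/L\to\tau>0$, the entropy $\SB(t)$ has a finite limit $\mathcal S(\tau)$, and
\begin{equation}
\lim_{\tau\to0}\tau\,\mathcal S(\tau)=\pi h>0. \label{eq:A1}
\end{equation}
As $L\to\infty$ with $j/L$ and $b/L$ tending to positive limits of sum less than one,
\begin{equation}
S(j,b)=h\ln\frac{d(b)\,d(j+b)}{d(j)}+{\rm const}+o(1). \label{eq:A2}
\end{equation}
These are the purification law and the 3-point function of Ref.~\cite{LCLF}, on the cylinder.
No rate of convergence is assumed.

\item[(B)] \emph{Operator expansion.}
Seen from far away, a finite set of boundary qubits, measured or not, is a sum of conformally covariant boundary fields.
For a sufficiently long but fixed interval, the leading term is the one that controls $I(\eta)$ as $\eta\to0$, including any logarithm.
Interrupting the last layer of measurements does not change the boundary type $\bc a$.
\end{enumerate}
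The leading-term statement in (B) is what allows an exponent of a scaling function to be read off from small lattice intervals.
Two more assumptions enter only in Sec.~\ref{sec:amp}.
\begin{enumerate}
\item[(C)] \emph{General domains and the record.}
The 2-point formula for the entropy holds in polygonal domains.
The Shannon entropy of the measurement outcomes behaves as a CFT free energy, with central charge $\ceff$ and with dimension $h_{\bc{f|a}}$ at each end of a free segment~\cite{Zabalo,Kumar}.

\item[(D)] \emph{A unique leading channel.}
Let $X$ and $X'$ each be either the qubits of $A$ or a measurement record obtained from them, and likewise $Y$ and $Y'$ for $B$.
Then, as $\eta\to0$,
\begin{equation}
\frac{I(X:Y)\,I(X':Y')}{I(X:Y')\,I(X':Y)}\to1. \label{eq:D}
\end{equation}
\end{enumerate}
Only (D) is introduced here.

\subsection{Holevo information and mutual information}

Suppose every qubit of $A$ is measured in a random Pauli basis, and let $m_A$ be the list of bases and outcomes.
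The Holevo information about a disjoint region $B$ is
\begin{equation}
\chi(A\to B)=I(m_A:B)=S(B)-S(B|m_A),
\end{equation}
where $S(B|m_A)$ is the average entropy after the measurement.
We use two standard facts~\cite{NC}.

\emph{Data processing.}
The average mutual information of two parties, quantum or classical, does not increase if one party is partly discarded, or undergoes gates and measurements on whose outcomes we condition.
Also $\chi(A\to B)\le I(A:B)$.

\emph{Chain rule.}
If $A=\{x_1,\dots,x_k\}$, then
\begin{equation}
\chi(A\to B)=\sum_{i=1}^k\chi(x_i\to B\,|\,x_1\cdots x_{i-1}), \label{eq:chain}
\end{equation}
where the $i$th term is evaluated after $x_1,\dots,x_{i-1}$ have been measured.

For stabilizer states, data processing has a converse that is uniform in the size of $B$:
\begin{equation}
\chi(A\to B)\le I(A:B)\le3^{|A|}\,\chi(A\to B). \label{eq:compare}
\end{equation}
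For a single qubit $x$ it sharpens to
\begin{align}
I(x:B)+\mathcal N(x:B)&=3\chi(x\to B), \label{eq:IN}\\
2\chi(x\to B)\le I(x:B)&\le3\chi(x\to B), \label{eq:23}
\end{align}
where $\mathcal N$ is the logarithmic negativity.
These relations are proved in Appendix~\ref{app:stab}.

\section{Results for the Bell-pair initial state\label{sec:bell}}

\subsection{A sum rule for the purification rate}

Measurements in the same layer can reveal redundant information, so their contributions do not simply add.
We therefore order them.
Give each site $x$ of layer $t$ an independent uniform label $U_x\in[0,1]$.
The site is measured if $U_x<p$, and this happens at the ``instant'' $U_x$.
Since the measurements commute, the circuit is unchanged.

Let $\chi_{t,u}(A\to R)$ and $I_{t,u}(A:R)$ be evaluated at instant $u$ of layer $t$, with $A$ exempt from the measurements of that layer.
An overline denotes the average over the instant, for example
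\begin{equation}
\overline\chi_t=\frac1p\int_0^p\!du\;\chi_{t,u}(x\to R).
\end{equation}
This does not depend on $x$, because the ensemble is invariant under translation by two sites and under reflection about a bond.

Suppose that in layer $t$ site $x$ is measured with its own probability $u_x$.
The average entropy of $R$ is affine in each $u_x$.
Its slope is the entropy with $x$ measured minus the entropy with $x$ exempt.
When all $u_x$ equal $u$, the derivative with respect to $u$ is therefore $-\sum_x\chi_{t,u}(x\to R)$, as in Russo's formula~\cite{Russo}.
The entropy is $\SB(t)$ at $u=p$.
It is $\SB(t-1)$ at $u=0$, since gates do not affect $R$.
Integrating,
\begin{equation}
\overline\chi_t=\frac{\SB(t-1)-\SB(t)}{pL}. \label{eq:sum}
\end{equation}

\subsection{Convexity and the scaling limit}

Equation~\eqref{eq:sum} involves a difference over one layer, which (A) alone does not control.
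The missing ingredient is the monotonicity
\begin{equation}
\overline\chi_{t+1}\le\overline\chi_t. \label{eq:mono}
\end{equation}

To prove it, regard a circuit of depth $t+1$ as one layer followed by a circuit of depth $t$.
A Kraus operator of the first layer is $K=\Pi V$, with $V$ unitary and $\Pi$ a projector.
On the Bell pairs, $K$ acting on the system equals $K^{\rm T}=V^{\rm T}\Pi^{\rm T}$ acting on $R$.
The first layer is thus equivalent to a projective measurement and a unitary on $R$, which may be performed last.
Data processing gives Eq.~\eqref{eq:mono}.
In particular, $\SB(t)$ is convex for every $p$ and $L$.

For $1\le n\le t$, Eqs.~\eqref{eq:sum} and~\eqref{eq:mono} give
\begin{align}
\SB(t)-\SB(t+n)&\le n\,pL\,\overline\chi_t\nonumber\\
&\le\SB(t-n)-\SB(t).
\end{align}
Set $p=p_c$ and $n=\lfloor\epsilon t\rfloor$, and let $L\to\infty$ at fixed $\tau$.
Every limit point of $p_cvt^2\overline\chi_t$ lies between
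\begin{equation}
\frac{\mathcal S(\tau)-\mathcal S(\tau+\epsilon\tau)}{\epsilon/\tau}
\quad\text{and}\quad
\frac{\mathcal S(\tau-\epsilon\tau)-\mathcal S(\tau)}{\epsilon/\tau}.
\end{equation}
Hence $p_cvt^2\overline\chi_t\to-\tau^2\mathcal S'(\tau)$ wherever the convex function $\mathcal S$ is differentiable.
As $\tau\to0$, the two bounds tend to $\pi h/(1+\epsilon)$ and $\pi h/(1-\epsilon)$ by Eq.~\eqref{eq:A1}.
Since $\epsilon$ is arbitrary, we obtain, with Eq.~\eqref{eq:IN},
\begin{align}
\overline\chi_t&\simeq\frac{\pi h}{p_cv\,t^2}, \label{eq:chit}\\
\overline I_t(x:R)+\overline{\mathcal N}_t(x:R)&\simeq\frac{3\pi h}{p_cv\,t^2}. \label{eq:single}
\end{align}
Here $\simeq$ means that the ratio tends to one when $L\to\infty$ and then $\tau\to0$.
With the published parameters, the right side of Eq.~\eqref{eq:single} is about $51/t^2$.

\subsection{Intervals of any length and the exponent $\Delta_{\bc a}$}

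A single qubit might fail to couple to the leading operator, so longer intervals must be controlled as well.
Let $A$ consist of the $k$ outputs of $k/2$ gates of layer $t\ge2$.
Appendix~\ref{app:interval} proves that
\begin{equation}
2\,\overline\chi_t\le\overline I_t(A:R)\le C_k\,\overline\chi_t,\quad
C_k=\frac{20k\,3^k}{[p(1-p)^2]^{k}}. \label{eq:interval}
\end{equation}
The constant does not depend on $t$ or $L$.
By Eq.~\eqref{eq:chit}, $\overline I_t(A:R)$ is bounded above and below by positive multiples of $t^{-2}$, for every fixed $k$.

For $\tau\ll1$ the cylinder is a long strip of width $vt$, which $w=e^{\pi z/vt}$ maps to a half plane.
The intervals $A$ and $R$ have cross ratio $\eta=1-e^{-\pi k/vt}\approx\pi k/vt$.
By (B), a leading term $\eta^{\Delta}|\ln\eta|^{s}$ in $I(\eta)$ would give $\overline I_t(A:R)\propto t^{-\Delta}(\ln t)^s$ for large fixed $k$.
This is compatible with Eq.~\eqref{eq:interval} only if
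\begin{equation}
\Delta_{\bc a}=2,\qquad s=0. \label{eq:Da}
\end{equation}

\subsection{The stress tensor and correlations outside the lightcone}

Now let $B$ be any interval in a simply connected circuit with boundary $\bc a$, and let $x$ be a distant qubit on the final edge.
Let $w$ map the circuit to the lower half plane, with the endpoints of $B$ sent to $w_1$ and $w_2$.
By (B), the leading part of $\overline\chi(x\to B)$ is a 3-point function of a field at $x$ with the two operators at the ends of $B$, divided by their 2-point function.
Covariance fixes it to be $\gamma\,W^\Delta$, where
\begin{equation}
W=\left|\frac{w'(x)\,(w_1-w_2)}{(w(x)-w_1)(w(x)-w_2)}\right|,
\end{equation}
and where $\gamma$ and $\Delta$ do not depend on the geometry.
For the strip with $B=R$ we have $W=\pi/vt$, so Eq.~\eqref{eq:chit} determines both constants:
\begin{equation}
\overline\chi(x\to B)\simeq\frac{v}{\pi p_c}\,h\,W^2. \label{eq:ward}
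\end{equation}
By the conformal Ward identity~\cite{Cardy}, $hW^2$ is the change in the boundary stress tensor $\langle T(x)\rangle$ caused by two primary operators of dimension $h$.
The Holevo information of one measurement is thus a lattice version of $(v/\pi p_c)\,T$.

For example, let $B$ be a half line on the final edge of the infinite strip, at distance $r$ from $x$.
Then
\begin{equation}
\overline I(x:B)\ge2\,\overline\chi(x\to B)\simeq\frac{2\pi h}{p_cv\,t^2}\,\frac{1}{(e^{\pi r/vt}-1)^2}.
\end{equation}
Along every ray $r\propto t$ this falls off only as $t^{-2}$.
A Lieb-Robinson bound~\cite{LR} would make it exponentially small on rays outside the lightcone.
The infinite entangling speed of Ref.~\cite{LCLF} therefore comes with a known, nonzero amplitude.

\section{Results at the end of a free boundary\label{sec:free}}

\subsection{A sum rule for moving the endpoint}

In setup (b), measuring $A$ lengthens $F$ from $j$ to $j+k$.
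Writing $\chi_k(j,b)$ for $\chi(A\to B)$, we have exactly
\begin{equation}
\chi_k(j,b)=S(j,b)-S(j+k,b). \label{eq:sumf}
\end{equation}
Suppose first that $k$, $j$ and $b$ are all proportional to $L$.
Equation~\eqref{eq:A2} and Ptolemy's identity,
$d(j+k)d(j+b)=d(k)d(b)+d(j)d(j+k+b)$, give
\begin{equation}
\chi(A\to B)\to-h\ln(1-\eta). \label{eq:chif}
\end{equation}
This is a lower bound on $I(\eta)$ for all $\eta$, so $\Delta_{\bc f}\le1$ even without (B).

\subsection{Short intervals and the exponent $\Delta_{\bc f}$}

For the opposite bound we need $\chi_k$ at fixed $k$, where the error term in Eq.~\eqref{eq:A2} could exceed the difference in Eq.~\eqref{eq:sumf}.
Monotonicity again resolves this.
For even $\ell$ with $0\le\ell<b$, data processing on $B$ gives
\begin{align}
\chi_k(j,b-\ell)&\le\chi_k(j,b),\\
\chi_k(j+\ell,b-\ell)&\le\chi_k(j,b).
\end{align}
In the first line the last $\ell$ qubits of $B$ are discarded.
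In the second its first $\ell$ qubits are measured.

Let $\delta=nk$ be small compared with $j$, $b$ and $L-j-b$.
For $0\le i\le n$, the two inequalities imply
\begin{equation}
\chi_k(j+ik,b-\delta)\le\chi_k(j,b)\le\chi_k(j-ik,b+\delta).
\end{equation}
Sum the left inequality over $i=0,\dots,n-1$ and the right one over $i=1,\dots,n$.
Both sums telescope by Eq.~\eqref{eq:sumf}, so
\begin{align}
\frac{\chi_k(j,b)}k&\ge\frac{S(j,b-\delta)-S(j+\delta,b-\delta)}\delta,\\
\frac{\chi_k(j,b)}k&\le\frac{S(j-\delta,b+\delta)-S(j,b+\delta)}\delta.
\end{align}
Multiply by $L$ and insert Eq.~\eqref{eq:A2}.
Let $L\to\infty$ with $\delta/L\to\epsilon$, and then let $\epsilon\to0$.
The two bounds have the same limit, and we find
\begin{equation}
\chi_k(j,b)\simeq-kh\,\partial_j\ln\frac{d(j+b)}{d(j)}=\frac{hk\,d(b)}{d(j)\,d(j+b)}\simeq h\eta.
\end{equation}
The conformal result~\eqref{eq:chif} thus holds down to the lattice scale, with no nonuniversal factor.

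Combining this with Eq.~\eqref{eq:compare}, for every fixed even $k$ we have, as $L\to\infty$,
\begin{equation}
(1-o(1))\,h\eta\le I(A:B)\le(1+o(1))\,3^k\,h\eta. \label{eq:boundf}
\end{equation}
No average over instants is involved here.
By (B), a leading term $\eta^{\Delta_{\bc f}}|\ln\eta|^s$ must have
\begin{equation}
\Delta_{\bc f}=1,\qquad s=0. \label{eq:Df}
\end{equation}
In particular, no operator with $0<h^{(1)}_{\bc{f|a}}-h_{\bc{f|a}}<1$ contributes to the mutual information.
Within the CFT description of Ref.~\cite{LCLF}, the fitted value $0.9$ cannot be asymptotic, and we attribute it to corrections to scaling.

\section{Universal amplitudes\label{sec:amp}}

Assumption (D) expresses $I(A:B)$ through three mutual informations that each involve a classical record.
Each of these is a change of entropy under a change of geometry, and so can be computed.

\subsection{Intervals at the ends of a free boundary}

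By (C), the outcomes on a measured segment of length $n$ have Shannon entropy $\sigma n+2h_{\bc{f|a}}\ln d(n)+{\rm const}$, with $\sigma$ nonuniversal.
Apply this to the segments $AF$, $FB$, $AFB$ and $F$.
The extensive terms cancel, and in setup (b)
\begin{equation}
I(m_A:m_B)=-2h_{\bc{f|a}}\ln(1-\eta).
\end{equation}
This is nonnegative, and by data processing it is at most $I(m_A:B)=-h\ln(1-\eta)$.
Without using (D), we conclude that
\begin{equation}
0\le h_{\bc{f|a}}\le\tfrac12h_{\bc{a|b}}. \label{eq:hfa}
\end{equation}

By reflection, $I(A:m_B)=-h\ln(1-\eta)$ as well.
Equation~\eqref{eq:D} with $(X,Y,X',Y')=(A,B,m_A,m_B)$ then gives
\begin{equation}
I(\eta)\simeq\frac{h_{\bc{a|b}}^2}{2h_{\bc{f|a}}}\,\eta,\qquad\eta\to0. \label{eq:ampf}
\end{equation}

\subsection{Intervals on a boundary of physical qubits}

Let the circuit fill the lower half plane.
Take $A$ of length $k$ at the origin and $B$ of length $b$ at $r$, with $r\gg k,b\gg1$.
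Continue the circuit in a square above $A$, with walls of type $\bc a$.
Keep its measurement record $\widehat A$ and discard its outputs.

The enlarged domain is mapped to the half plane by
\begin{equation}
g(z)=z-\kappa_A/z+O(z^{-2}).
\end{equation}
Here $\kappa_A>0$ is the half-plane capacity~\cite{Lawler} of the image of the square, and $\kappa_A\propto k^2$ by scaling.
The Schwarzian derivative is $\{g,r\}\simeq6\kappa_A/r^4$.

By the 2-point formula, the entropy of $B=[r,r+b]$ drops by
\begin{align}
I(\widehat A:B)&=h\ln\frac{b^2\,g'(r)\,g'(r+b)}{[g(r+b)-g(r)]^2}\nonumber\\
&\simeq\frac{hb^2}{6}\{g,r\}\simeq\frac{h\kappa_Ab^2}{r^4}. \label{eq:bump}
\end{align}
Since $\eta\simeq kb/r^2$, data processing gives $I(\eta)\ge{\rm const}\times\eta^2$.
This confirms $\Delta_{\bc a}\le2$ directly in the scaling limit.
A square above $B$ likewise gives $I(A:\widehat B)\simeq h\kappa_Bk^2/r^4$.

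Equation~\eqref{eq:bump} is an instance of the Ward identity: a distant square lowers a free energy by $\kappa\langle T\rangle$, apart from local terms.
We apply the same rule to the Shannon entropy, using (C).
The square above $A$ induces $\langle T(r)\rangle=(\ceff/12)\{g,r\}$.
Conditioning on $\widehat A$ therefore lowers the entropy of $\widehat B$ by
\begin{equation}
I(\widehat A:\widehat B)\simeq\frac{\ceff\,\kappa_A\kappa_B}{2r^4}.
\end{equation}
In Eq.~\eqref{eq:D} the capacities cancel, leaving
\begin{equation}
I(\eta)\simeq\frac{2h_{\bc{a|b}}^2}{\ceff}\,\eta^2,\qquad\eta\to0. \label{eq:ampa}
\end{equation}
With $\ceff\approx0.37$ for the Clifford circuit~\cite{Zabalo}, the predicted amplitude is about $1.5$.
We have not compared either amplitude with data.

\section{Discussion and outlook\label{sec:disc}}

\subsection{Summary}

Conformal symmetry alone leaves the mutual information of two intervals undetermined.
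In a hybrid circuit, however, the measurements that build the spacetime also probe its correlations.
This ties the 4-point functions to the 2- and 3-point functions.
Of the five exponents fitted in Ref.~\cite{LCLF}, two are thereby fixed, at $2$ and $1$.
The same relation provides a positive lattice observable for the stress tensor.

\subsection{What depends on which assumption}

\begin{enumerate}
\item[(i)] The sum rules~\eqref{eq:sum} and~\eqref{eq:sumf}, the convexity of $\SB$, and the comparisons~\eqref{eq:compare}--\eqref{eq:23} and~\eqref{eq:interval} are proved without assumptions.
\item[(ii)] The asymptotic statements~\eqref{eq:chit}, \eqref{eq:single} and~\eqref{eq:boundf} follow rigorously from (A).
The first two are averages over the instant within the last layer.
\item[(iii)] Our upper bounds grow exponentially with $k$.
They hold for each fixed interval, but do not by themselves control intervals that grow with $L$.
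Assumption (B) bridges this gap in Eqs.~\eqref{eq:Da} and~\eqref{eq:Df}.
It also supplies the covariance used in Eq.~\eqref{eq:ward}.
\item[(iv)] The amplitudes~\eqref{eq:ampf} and~\eqref{eq:ampa} require (C) and (D).
We motivate (D) in Appendix~\ref{app:fact} but do not prove it.
\end{enumerate}

\subsection{Universality beyond Clifford circuits}

The sum rules and the monotonicity arguments do not use stabilizers.
They hold for Haar gates too.
Equations~\eqref{eq:chit}, \eqref{eq:ward}, \eqref{eq:chif} and~\eqref{eq:hfa} therefore apply to the Haar transition under the same assumptions, with its own $h$, $v$ and $p_c$.

For longer intervals, the $i$th term of Eq.~\eqref{eq:chain} is $\chi_{t,u}(x_i\to R)$ conditioned on an event of probability $u^{i-1}(1-u)^{k-i}$.
Hence
\begin{equation}
\frac1p\int_0^p\!du\,[u(1-u)]^{k-1}\chi_{t,u}(A\to R)\le k\,\overline\chi_t.
\end{equation}
Moreover, a Pauli string $P$ on $A$ is determined by $m_A$ with probability at least $3^{-k}$.
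For any observable $O$ on $B$ with $\|O\|\le1$, the inequality $I\ge\frac12\langle PO\rangle_c^2$ of Ref.~\cite{Wolf} then gives
\begin{equation}
\tfrac12\,3^{-k}\langle PO\rangle_c^2\le\chi(A\to B)\le I(A:B).
\end{equation}
For Haar gates, mean-square connected correlations thus have exponents at least $2$ and $1$ in the two geometries, and the mutual information has exponents at most $2$ and $1$.
We have not proved equality in this case.

Randomness of the measurement basis is essential.
In the measurement-only circuit of Ref.~\cite{Sang}, a symmetry prevents the measurements from revealing the leading correlations, and the exponent $1/3$ is allowed.
There it is the negativity that was identified with the stress tensor.
For qudits of prime dimension $q$, the factor $3$ in Eq.~\eqref{eq:compare} becomes $q+1$.
Our upper bounds therefore say nothing about the minimal-cut limit $q\to\infty$.

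\subsection{Outlook}

In $D$ spatial dimensions, Eq.~\eqref{eq:sum} holds for the site average of $\overline\chi_t$, with $L$ replaced by $L^D$.
If $\SB$ scales as a function of $t/L^z$, the same reasoning assigns dimension $D+z$ to the leading boundary operator.

Equation~\eqref{eq:single} has no free parameter and can be tested with existing stabilizer codes.
A test of Eqs.~\eqref{eq:ampf} and~\eqref{eq:ampa} would check (D).
If they hold, $h_{\bc{f|a}}$ and $\ceff$ can be read from entanglement data alone.
The remaining exponents of Ref.~\cite{LCLF}, namely $h_{\bc{a|b}}$, $h^{(1)}_{\bc{f|f}}$ and $x_{\rm p.b.c.}$, are not fixed by our sum rules.

\appendix

\section{Random Pauli measurements of a stabilizer state\label{app:stab}}

Regard the stabilizer group $G$, without signs, as a vector space over $\mathbb F_2$.
Let $G_X$ be the subspace supported in $X$.
Then $S(X)=(|X|-\dim G_X)\ln2$~\cite{Fattal}.
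The restriction $\pi_B$ of elements of $G_{AB}$ to $B$ has kernel $G_A$, so
\begin{equation}
I(A:B)=\nu\ln2,\qquad\nu=\dim\big[\pi_B(G_{AB})/G_B\big].
\end{equation}

Let $\Lambda$ be the group generated by the Pauli operators measured on $A$.
Whatever the outcomes, the stabilizers supported on $B$ afterwards are
\begin{equation}
G_B'=\{g_B:\ g_A\otimes g_B\in G_{AB}\text{ for some }g_A\in\Lambda\}.
\end{equation}
The entropy of $B$ drops by $\dim(G_B'/G_B)\ln2$.

Choose $\nu$ elements $g_A^{(i)}\otimes g_B^{(i)}$ of $G_{AB}$ whose parts on $B$ are independent modulo $G_B$.
The probability that $g_A^{(i)}\in\Lambda$ is $3^{-w_i}\ge3^{-|A|}$, where $w_i$ is the weight of $g_A^{(i)}$.
This is the factor familiar from shadow tomography~\cite{HKP}.
The dimension of $G_B'/G_B$ is at least the number of $i$ with $g_A^{(i)}\in\Lambda$.
Averaging gives $\chi\ge3^{-|A|}\nu\ln2$, which is Eq.~\eqref{eq:compare}.

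Now let $A=\{x\}$.
If $\nu=0$, then $I$, $\mathcal N$ and $\chi$ all vanish.
Otherwise $x$ is mixed, so $G_x=0$, and the restriction of $G_{xB}$ to $x$ has dimension $\nu$.

For $\nu=1$ this restriction contains one nontrivial Pauli operator.
The reduced state commutes with that operator, so it is separable.
Exactly one of the three bases reveals a bit, and $(I,\mathcal N,\chi)=(1,0,\frac13)\ln2$.

For $\nu=2$ there are stabilizers $X\otimes g$ and $Z\otimes g'$, with $g$ and $g'$ anticommuting.
Up to a unitary on $B$, the qubit $x$ forms a Bell pair with a qubit of $B$.
Every basis reveals one bit, and $(I,\mathcal N,\chi)=(2,1,1)\ln2$.
Equations~\eqref{eq:IN} and~\eqref{eq:23} hold in each case.

\section{From an interval to a single qubit\label{app:interval}}

We prove Eq.~\eqref{eq:interval} at each instant $u$.
For $x\in A$, exposing $A\setminus\{x\}$ to the measurements of layer $t$ is an operation on $A$.
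Data processing and Eq.~\eqref{eq:23} give
\begin{equation}
I_{t,u}(A:R)\ge I_{t,u}(x:R)\ge2\chi_{t,u}(x\to R),
\end{equation}
which is the lower bound.

For the upper bound, let $\varphi$ be the state at instant $u$ of layer $t$ when every operation on $A$ after the gates of layer $t-1$ is omitted.
Since $A$ is a union of gate pairs of layer $t$, the omitted operations act on $A$ alone and can be performed last.
Data processing and Eqs.~\eqref{eq:compare} and~\eqref{eq:chain} give
\begin{equation}
I_{t,u}(A:R)\le I_\varphi(A:R)\le3^k\sum_{i=1}^k\chi^{(i)}, \label{eq:app1}
\end{equation}
where $\chi^{(i)}=\chi_\varphi(x_i\to R\,|\,x_1\cdots x_{i-1})$, and all quantities are averaged over $\varphi$.

In the ensemble defining $\chi_{t,u}(x_i\to R)$, let $E_i$ be the event that
\begin{enumerate}
\item within $A$, layer $t-1$ measures exactly $x_1,\dots,x_{i-1}$;
\item the gate of layer $t$ acting on $x_i$ is a product of single-qubit gates;
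\item no other site of $A$ is measured in layer $t$ before instant $u$.
\end{enumerate}
These three conditions are independent of each other, of $\varphi$, and of the measurement bases.
The second has probability $|{\rm Sp}(2,\mathbb F_2)|^2/|{\rm Sp}(4,\mathbb F_2)|=36/720$.
Therefore
\begin{align}
\Pr(E_i)&=\tfrac1{20}\,p^{i-1}(1-p)^{k-i+1}(1-u)^{k-1}\nonumber\\
&\ge\tfrac1{20}\,[p(1-p)^2]^k.
\end{align}

On $E_i$, the gates of layer $t$ within $A$ affect the joint state of $x_i$ and $R$ only through a single-qubit Clifford gate on $x_i$.
That gate merely permutes the three measurement bases.
The Holevo information of $x_i$ conditioned on $E_i$ is thus $\chi^{(i)}$.
Since Holevo information is nonnegative off $E_i$,
\begin{equation}
\chi_{t,u}(x_i\to R)\ge\Pr(E_i)\,\chi^{(i)}.
\end{equation}
Inserting this in Eq.~\eqref{eq:app1} and averaging over $u$ proves Eq.~\eqref{eq:interval}.

\section{The meaning of assumption (D)\label{app:fact}}

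Cut the circuit along an arc $\Gamma$ of radius $\rho$ around $A$.
Regard the inner piece as a stabilizer state on its open legs.
Let $P$ be the space of its stabilizers supported on $\Gamma$.
Let $P'\supseteq P$ be the space of Pauli operators on $\Gamma$ that become stabilizers when multiplied by some Pauli operator of $X$.
If $X$ is a record, only the measured operators are allowed.
Define $Q\subseteq Q'$ in the same way for the outer piece and $Y$.

Stabilizers of the whole circuit come from pairs of inner and outer stabilizers that agree on $\Gamma$.
Let $s_X$ and $s_Y$ be the dimensions of the inner and outer stabilizers supported on $X$ and on $Y$ alone.
Counting pairs,
\begin{align}
\dim G_{XY}&=s_X+s_Y+\dim(P'\cap Q')-\dim(P\cap Q),\nonumber\\
\dim G_X&=s_X+\dim(P'\cap Q)-\dim(P\cap Q),
\end{align}
and similarly for $G_Y$.
Hence
\begin{align}
\frac{I(X:Y)}{\ln2}={}&\dim(P'\cap Q')-\dim(P'\cap Q)\nonumber\\
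&-\dim(P\cap Q')+\dim(P\cap Q).
\end{align}

The probe $X$ therefore enters only through the pair $(P,P')$.
As $\rho$ grows, independent pieces of circuit are added, so this pair is a Markov chain.
Its transition rule does not depend on $X$.
Once $P'=P$ the equality persists, and the mutual information is zero.

So far everything is exact.
Assumption (D) expresses the expectation that the chain, conditioned on $P'\neq P$ over many scales, forgets its initial state.
The average $I(X:Y)$ is then a survival probability depending on $X$ times a factor depending on $Y$, which gives Eq.~\eqref{eq:D}.
A record cannot share a Bell pair with anything.
The assumption thus requires that at long distances Bell pairs be much rarer than classical correlations.
On a boundary of type $\bc a$ this agrees with the numerical negativity exponent, close to $3$, of Ref.~\cite{Sang}.

\end{document}
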